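# The LBK theorem with light fermions and gluons to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Low-Burnett-Kroll (LBK) theorem relates soft photon emission to the non-radiative process up to next-to-leading power. Its known all-order form in QED has a one-loop exact soft function, but requires the photon energy to lie below the mass of every charged particle. It therefore covers neither radiation off muons above the electron mass nor radiation off heavy quarks. We derive an all-order theorem for emission from heavy fermions in the presence of gluons and of light fermions of any mass. The soft function is no longer one-loop exact. It is a twice-subtracted Fourier transform of the mean Lorentz force on a Wilson line. In QED we evaluate it through three loops in terms of the vacuum polarisation, exactly in the ratio of photon energy and electron mass. In QCD we show that its dependence on the photon momentum follows at every order from the soft anomalous dimension and from lower-order constants. Emission from closed light-fermion loops starts at three loops and cancels for three massless quark flavours.

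## 1 Introduction

Radiative loop amplitudes are among the most delicate ingredients of precision calculations for lepton experiments. They are hard to compute and become numerically unstable for small photon energies. Both problems are alleviated by the LBK theorem [1,2], which determines the soft limit at leading power (LP) and next-to-leading power (NLP) from the non-radiative process.

For massive fermions the theorem was extended to one loop by Engel, Signer, and Ulrich [3]. Engel's thesis [4] uses this extension to stabilise the NNLO calculation of muon-electron ($\mu$-$e$) scattering. Polarised fermions were treated in [5]. Engel later proved that the soft function of [3] is one-loop exact [6] and included multiple emission [7].

These all-order results assume that every charged particle is heavy compared to the photon energy, so that soft photons are free. The assumption fails for muons as soon as the photon energy reaches the electron mass. It also fails for heavy quarks, because soft gluons interact at all scales.

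Much less is known in these cases. Ma, Sterman, and Venkata showed that emission from massless fermion loops corrects the LP term at three loops [8]. Czakon, Minguez, and Eschment obtained the NLP soft-gluon theorem for massive quarks at one loop [9]. The one-loop running of the magnetic term in massive effective theories was studied in [10]. We are not aware of an NLP photon theorem beyond one loop that allows for interacting soft gauge fields.

This paper provides such a theorem for the *non-singlet* amplitude, where the photon is attached to a heavy fermion. The results are the following.

- The all-order formula (17) holds for any light spectrum and any polarisation. It gives the complete amplitude through two loops, and to all orders in QCD with three massless flavours.
- In QED the soft function is given through three loops by the single integral (27), for any ratio of photon energy and electron mass.
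- In QCD the soft function obeys the evolution equation (33). This yields all its logarithms at two loops and its two leading logarithmic towers at all orders.

We do not compute the singlet contribution, nor the purely gluonic part of one photon-independent two-loop constant in QCD.

Several of the ideas we use are due to others. Sahoo and Sen traced the one-loop soft logarithm to the long-range force between the hard particles and wrote it as a derivative of the one-loop infrared exponent [11]. Describing next-to-soft emission by particles propagating in a background field goes back to [12]. That universality at NLP follows from the absence of gauge-invariant emission operators is explained in [13]. The force on a Wilson line is the displacement operator familiar from, e.g., [14].

Section 2 introduces the effective theory and Section 3 derives the theorem. The soft function is evaluated for QED in Section 4 and for QCD in Section 5. Section 6 validates the results analytically. We turn to $\mu$-$e$ scattering in Section 7 and give an outlook in Section 8.

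## 2 Theoretical foundations

We work in perturbation theory in $d=4-2\epsilon$ dimensions. As in [3,6], we rely on the method of regions [15] and its formulation as an effective theory.

### 2.1 Scale hierarchy and conventions

We consider QED or QCD with Dirac fermions. In QCD the electromagnetic coupling enters only through the emitted photon. The non-radiative amplitude $\mathcal A_n$ has $n$ heavy external fermions with pole masses $m_i$ and charges $Q_i$. Additional external particles are allowed if they do not couple to the gauge fields.

All fermions are taken to be incoming, with $p_i\to-p_i$ for outgoing ones. Each leg is written in terms of a spinor $u(p_i)$, using charge conjugation where necessary. The photon is outgoing, with momentum $k$ and polarisation vector $\varepsilon$ whose complex conjugation is implied. The scale hierarchy is

$$k\sim\lambda,\qquad m_\ell\lesssim\lambda,\qquad m_i\sim p_i\sim\lambda^0, \tag{1}$$

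where $m_\ell$ are the masses of the light fermions. The hard kinematics is away from thresholds and poles. We define

$$v_i=\frac{p_i}{m_i},\qquad \omega_i=k\cdot v_i-i0,\qquad c_{ij}=-v_i\cdot v_j-i0,\qquad \varepsilon_i^\mu=\varepsilon^\mu-k^\mu\frac{\varepsilon\cdot p_i}{k\cdot p_i}. \tag{2}$$

The vector $\varepsilon_i$ is gauge invariant and orthogonal to $p_i$ and $k$. The label $\perp$ denotes the component orthogonal to $v_i$.

The non-singlet amplitude $\mathcal A_{n+1}$ consists of all diagrams where the photon is attached to a heavy line, open or closed. It is the term linear in a classical field $a_\mu=\varepsilon_\mu e^{ik\cdot x}$ that couples to the heavy fermions only. The heavy-fermion current is separately conserved, so this set of diagrams is gauge invariant and $\sum_iQ_i=0$. Self energies of the emitted photon are absorbed in the on-shell charges.

### 2.2 The hard region

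Integrating out the hard modes gives heavy-quark effective theory [16]. Let $\mathsf A_\mu$ be the dynamical soft field, including its coupling and generator, and $G_{\mu\nu}$ its field strength. With $iD=i\partial-\mathsf A-Q_ia$ and $f_{\mu\nu}=\partial_\mu a_\nu-\partial_\nu a_\mu$, the Lagrangian for leg $i$ up to NLP reads

$$\mathcal L_i=\bar h_i\Big[iv_i\cdot D+\frac{(iD_\perp)^2}{2m_i}-\frac{\sigma^{\mu\nu}}{4m_i}\Big(C^{\rm mag}_iG_{\mu\nu}+(1+\kappa_i)Q_if_{\mu\nu}\Big)\Big]h_i. \tag{3}$$

The kinetic coefficient is exact by reparametrisation invariance [16], and $\kappa_i$ is the non-singlet anomalous magnetic moment. We have omitted the residual-mass counterterm, which is independent of $a$. The soft gauge fields and light fermions keep their full interacting Lagrangian, which does not contain $a$.

The scattering is generated by local gauge-invariant operators. A field strength costs $\lambda^2$ and a pair of light fermion fields costs $\lambda^3$. The derivative $v_i\cdot D$ is removed by the equation of motion. Up to NLP this leaves

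$$\mathcal O=C\prod_jh_j+\sum_i\big(\nabla_i^\mu C\big)\,(iD_{\perp\mu}h_i)\prod_{j\ne i}h_j. \tag{4}$$

None of these operators vanishes in the absence of gauge bosons. Their coefficients are therefore fixed by expanding the hard non-radiative amplitude $C$ around $p_i$ for on-shell momenta $p_i+q_i$. Writing $C=Xu(p_i)$, this gives

$$q\cdot\nabla_iC=\Big(q\cdot\frac{\partial X}{\partial p_i}+X\frac{\not{q}}{2m_i}\Big)u(p_i),\qquad q\cdot p_i=0. \tag{5}$$

On spin-independent quantities, $\nabla_i$ is the derivative along the mass shell. Since $\sum_ip_i=k$, the coefficient $C$ has to be extended smoothly beyond momentum conservation. We show in Section 3.4 that this choice drops out.

### 2.3 Wilson lines and the mean force

Let $W_i(\tau_1,\tau_2)$ be the Wilson line of $\mathsf A$ from $-\tau_2v_i$ to $-\tau_1v_i$, and let $W_i=W_i(0,\infty)$. We need the two correlators

$$\mathcal W=\Big\langle\prod_jW_j\Big\rangle,\qquad \mathcal F_i^\mu(\tau)=\Big\langle W_i(0,\tau)\,G^{\mu\nu}(-\tau v_i)v_{i\nu}\,W_i(\tau,\infty)\prod_{j\ne i}W_j\Big\rangle, \tag{6}$$

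averaged over the full soft theory. Colour matrices are transposed after averaging, so that they act on $C$ from the left. At LP we then have $\mathcal A_n=\mathcal WC$. The ratio

$$F_i^\mu(\tau)=\mathcal F_i^\mu(\tau)\,\mathcal W^{-1} \tag{7}$$

is the mean Lorentz force on particle $i$ at proper time $\tau$ from the hard vertex.

A small deformation $\delta x(\tau)$ of line $i$ with $\delta x(0)=0$ changes the correlator by

$$\delta\mathcal W=-i\int_0^\infty \mathrm d\tau\,\delta x_\mu(\tau)\,\mathcal F_i^\mu(\tau). \tag{8}$$

Boundary terms at infinity vanish in dimensional regularisation. The choice $\delta x=-\tau\,\delta v_i$ gives

$$\nabla_i^\mu\mathcal W=\frac{i}{m_i}\int_0^\infty \mathrm d\tau\,\tau\,\mathcal F_i^\mu(\tau). \tag{9}$$

## 3 All-order generalisation of the LBK theorem

The strategy is to solve for each heavy line at fixed $\mathsf A$ and to average only at the end. This avoids any assumption about the soft dynamics. Sections 3.1 and 3.2 treat the non-singlet amplitude and Section 3.3 the remaining diagrams. The result is collected in Section 3.4.

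### 3.1 A heavy line in a background field

The effective theory has no heavy loops. At fixed $\mathsf A$, each $h_i$ in (4) is therefore replaced by the solution $\phi_i$ of its equation of motion that tends to $u(p_i)$ far along the line. The external normalisation factors do not depend on $a$ and are common to $\mathcal A_n$ and $\mathcal A_{n+1}$.

Let $W_i(x)$ and $w_i(x)$ be the Wilson lines of $\mathsf A$ and $Q_ia$ that run in direction $v_i$ from infinity to $x$. Since $w_i$ is an ordinary function, we have

$$(w_iW_i)^{-1}\,iD^\mu\,(w_iW_i)=i\partial^\mu-B_i^\mu-b_i^\mu,\qquad v_i\cdot B_i=v_i\cdot b_i=0,$$

where $B_i$ depends only on $\mathsf A$ and $b_i$ only on $a$. In this gauge the contraction of the field strength with $v_i$ is a derivative along the line. Integrating it yields

$$B_i^\mu(x)=-\int_0^\infty \mathrm d\tau\,\big[W_i^{-1}G^{\mu\nu}v_{i\nu}W_i\big](x-\tau v_i), \tag{10}$$

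and similarly for $b_i$.

With $\phi_i=w_iW_i\chi_i$, the equation of motion has the form $iv_i\cdot\partial\chi_i=\mathcal O(1/m_i)$ and can be iterated once. To the required accuracy,

$$\begin{aligned}
\phi_i(0)&=w_iW_i\Big[1+\frac{i}{2m_i}\int_0^\infty \mathrm d\sigma\,(V_i+V_i^a)(-\sigma v_i)\Big]u(p_i),\\
iD_\perp^\mu\phi_i(0)&=-w_iW_i\,(B_i^\mu+b_i^\mu)(0)\,u(p_i),
\end{aligned} \tag{11}$$

with

$$\begin{aligned}
V_i&=B_i^2-i\partial\cdot B_i-\tfrac12C_i^{\rm mag}\sigma^{\mu\nu}W_i^{-1}G_{\mu\nu}W_i,\\
V_i^a&=2\,b_i\cdot B_i+b_i^2-i\partial\cdot b_i-\tfrac12(1+\kappa_i)Q_i\sigma^{\mu\nu}f_{\mu\nu}.
\end{aligned} \tag{12}$$

The matrix $\sigma^{\mu\nu}$ is understood between projectors $(1+\not{v}_i)/2$. For the plane wave we find

$$w_i(0)=1-Q_i\frac{\varepsilon\cdot p_i}{k\cdot p_i}+\mathcal O(a^2),\qquad b_i^\mu(x)=Q_i\varepsilon_i^\mu e^{ik\cdot x},\qquad \partial\cdot b_i=0. \tag{13}$$

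The important feature of (11) and (12) is that the photon and the dynamical field are entangled in only one place, the term $b_i\cdot B_i$.

### 3.2 The soft contribution at subleading power

We insert (11) into (4), keep the terms linear in $a$, and average. There are four contributions.

**Eikonal term.** If $a$ is taken from $w_i$, it multiplies the entire $a$-independent expression. That expression is $\mathcal A_n$ including its $\mathcal O(\lambda)$ terms. Hence

$$T_1=-\sum_iQ_i\frac{\varepsilon\cdot p_i}{k\cdot p_i}\,\mathcal A_n.$$

The other three contributions are power suppressed, so all their remaining factors are needed at LP only.

**Magnetic term.** The last term of $V_i^a$ acts only on the spin and commutes with the average. It gives $T_2=\sum_iQ_i(1+\kappa_i)\Lambda_i\mathcal A_n$, where

$$\Lambda_i:\quad u(p_i)\to\frac{1+\not{v}_i}{2}\,\frac{\not{k}\not{\varepsilon}}{2k\cdot p_i}\,u(p_i). \tag{14}$$

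**Derivative term.** The field $b_i$ in the second line of (11) gives $T_3=-\sum_iQ_i\,\mathcal W\,\varepsilon_i\cdot\nabla_iC$. We move the derivative onto $\mathcal A_n=\mathcal WC$ and use (9). This yields

$$T_3=\sum_iQ_i\Big[-\varepsilon_i\cdot\nabla_i\mathcal A_n+\frac{i}{m_i}\int_0^\infty \mathrm d\tau\,\tau\,\varepsilon_i\cdot\mathcal F_i(\tau)\,C\Big]. \tag{15}$$

**Recoil term.** From (6) and (10) it follows that

$$\Big\langle W_i\,B_i^\mu(-\sigma v_i)\prod_{j\ne i}W_j\Big\rangle=-\int_\sigma^\infty \mathrm d\tau\,\mathcal F_i^\mu(\tau).$$

The term $b_i\cdot B_i$ therefore contributes

$$\begin{aligned}
T_4&=-\sum_i\frac{iQ_i}{m_i}\int_0^\infty \mathrm d\sigma\,e^{-i\omega_i\sigma}\int_\sigma^\infty \mathrm d\tau\,\varepsilon_i\cdot\mathcal F_i(\tau)\,C\\
&=\sum_i\frac{Q_i}{k\cdot p_i}\int_0^\infty \mathrm d\tau\,\big(e^{-i\omega_i\tau}-1\big)\,\varepsilon_i\cdot\mathcal F_i(\tau)\,C.
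\end{aligned} \tag{16}$$

The integrals in (15) and (16) combine into one, with $\mathcal F_iC=F_i\mathcal A_n$.

### 3.3 Emission from light-fermion loops

The remaining *singlet* diagrams are generated by coupling $a$ to the light fermions only. The heavy fields are then neutral with respect to $a$. By the counting of Section 2.2, the only NLP operator that contains both heavy fields and $a$ is the magnetic one. The photon is thus attached either to a soft light loop or to a hard light loop that corrects the magnetic moment.

In both cases, the subdiagram containing the loop is joined to the heavy lines by gauge bosons. With one boson it is a photon self energy or vanishes by colour conservation. With two it vanishes by charge conjugation. At least three are needed, so the singlet terms start at relative order $\alpha^3$ or $\alpha_s^3$, as found at LP in [8].

In QCD with degenerate light quarks these terms are proportional to the sum of the light charges. They cancel to all orders if the light quarks are massless $u$, $d$, and $s$.

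### 3.4 All-order extension of the LBK theorem

Adding $T_1,\dots,T_4$ gives the main result

$$\boxed{\;\mathcal A_{n+1}=\sum_iQ_i\Big[-\frac{\varepsilon\cdot p_i}{k\cdot p_i}-\varepsilon_i\cdot\big(\nabla_i-S_i\big)+(1+\kappa_i)\Lambda_i\Big]\mathcal A_n+\mathcal O(\lambda)\;} \tag{17}$$

with the universal soft function

$$\boxed{\;S_i^\mu=\frac{1}{k\cdot p_i}\int_0^\infty \mathrm d\tau\,\big(e^{-i\omega_i\tau}-1+i\omega_i\tau\big)\,F_i^\mu(\tau)\;} \tag{18}$$

Equation (17) holds to all orders for the non-singlet amplitude. By Section 3.3 it gives the complete amplitude through two loops for any light spectrum. It is complete to all orders in QCD with three massless flavours, and in QED without light fermions.

The force does not depend on the photon, so $S_i$ depends on $k$ only through $\omega_i$. Lorentz and parity invariance further imply that $S_i^\mu$ is a linear combination of the $v_{j\perp}^\mu$. The dependence of the NLP amplitude on the photon direction and polarisation is thereby fixed at every loop order.

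A different extension beyond momentum conservation shifts $\mathcal A_n$ by $\sum_jp_j\cdot Y$ for some smooth $Y$. The first two terms of (17) then change by $-\varepsilon\cdot Y\sum_iQ_i=0$, and the others by $\mathcal O(\lambda)$. The result is therefore unambiguous.

For a linearly polarised photon, $\Lambda_i$ is anti-Hermitian in spin space and drops out of the spin-summed interference. The unpolarised squared amplitude is thus

$$\mathcal M_{n+1}=-\sum_{i,l}\frac{Q_iQ_l}{k\cdot p_l}\Big[\frac{p_i\cdot p_l}{k\cdot p_i}\mathcal M_n+\Big(p_l^\mu-k^\mu\frac{p_i\cdot p_l}{k\cdot p_i}\Big)\Big(\frac{\partial\mathcal M_n}{\partial p_i^\mu}-2\,\mathrm{Re}\,\mathcal A_n^\dagger S_{i\mu}\mathcal A_n\Big)\Big]+\mathcal O(\lambda^0). \tag{19}$$

Infrared poles are removed by writing $\mathcal A_n=Z\hat{\mathcal A}_n$ and $\mathcal A_{n+1}=Z\hat{\mathcal A}_{n+1}$, with the minimal subtraction factor $Z$ of the non-radiative process. Equation (17) keeps its form for the hatted amplitudes if $S_i$ is replaced by

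$$\hat S_i^\mu=Z^{-1}S_i^\mu Z-Z^{-1}\nabla_i^\mu Z. \tag{20}$$

The non-singlet emission of several photons follows from the same expressions, since (11) is exact in $a$ up to NLP. All photons are emitted eikonally, except for either one photon described by the NLP terms of (17) or one pair described by the term $b_i^2$. The latter gives the factor

$$\sum_iQ_i^2\,\frac{\varepsilon_i(k_1)\cdot\varepsilon_i(k_2)}{p_i\cdot(k_1+k_2)}, \tag{21}$$

which is the double-emission function of [7]. It receives no corrections from gluons or light fermions.

## 4 The soft function in QED

We now evaluate (18) for heavy leptons in the presence of an electron of mass $m$. The coupling $\alpha$ is renormalised on shell.

### 4.1 Reduction to the photon propagator

In an Abelian theory the force is a sum of connected correlators of the field strength with the Wilson-line exponent. Odd correlators vanish by Furry's theorem, and the four-point correlator contributes at $\mathcal O(\alpha^4)$. Up to this order we only need the dressed propagator $-g^{\mu\nu}\Delta(x^2)$, whose gauge-dependent terms drop out of the field strength. We obtain

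$$F_i^\mu(\tau)=2i\sum_{j\ne i}Q_iQ_j\,v_{j\perp}^\mu\,\tau\int_0^\infty \mathrm ds\,\Delta'\big(\tau^2+2c_{ij}\tau s+s^2\big). \tag{22}$$

Consider first a propagator multiplied by $(m^2/Q^2)^u$, where $Q^2$ is the space-like virtuality. In position space this gives

$$\Delta=N_u(-x^2+i0)^{u+\epsilon-1},\qquad N_u=\Big(\frac{\mu^2e^{\gamma_E}}{4\pi}\Big)^{\epsilon}\frac{m^{2u}\,\Gamma(1-u-\epsilon)}{4^{1+u}\pi^{2-\epsilon}\,\Gamma(1+u)}.$$

After substituting $s=\tau t$, the two integrals in (18) and (22) factorise. They are

$$J(z)=\int_0^\infty \mathrm dt\,(1+2ct+t^2)^{z-2},\qquad \int_0^\infty\frac{\mathrm d\tau}{\tau^2}\big(e^{-i\omega\tau}-1+i\omega\tau\big)(i\tau)^{2z}=i\,\Gamma(2z-1)\,\omega^{1-2z}, \tag{23}$$

with $z=u+\epsilon$. The second follows from rotating $\tau$ to the negative imaginary axis and converges for $-\tfrac12<\mathrm{Re}\,z<0$. The soft function then takes the form

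$$S_i^\mu=-\frac{1}{2\pi^2}\sum_{j\ne i}Q_iQ_j\,\frac{v_{j\perp}^\mu}{m_i}\,R, \tag{24}$$

where $R$ is evaluated at $\omega=\omega_i$ and $c=c_{ij}$, and

$$R(u)=e^{\epsilon\gamma_E}\frac{\Gamma(2-u-\epsilon)\,\Gamma(2u+2\epsilon-1)}{\Gamma(1+u)}\,J(u+\epsilon)\Big(\frac{\mu}{2\omega}\Big)^{2\epsilon}\Big(\frac{m}{2\omega}\Big)^{2u}. \tag{25}$$

We write $J_r$ for the $r$-th derivative of $J(z)$ at $z=0$. These functions are given in Appendix A. With $L=\ln(\mu/2\omega)$, the one-loop result is

$$R(0)=-\frac{J_0}{2\epsilon}-\Big(L+\frac12\Big)J_0-\frac{J_1}{2}+\mathcal O(\epsilon). \tag{26}$$

Its pole cancels in (20) against the one-loop exact exponent of $Z$ [17]. Without light fermions the soft theory is free and $R=R(0)$ to all orders. This recovers the one-loop exactness proven in [6].

### 4.2 Exact dependence on the electron mass

The electron vacuum polarisation $\Pi$ multiplies the propagator by $1/(1-\Pi)$. Order by order in $\alpha$ we use the Mellin representation

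$$\frac{\Pi}{1-\Pi}=\int\frac{\mathrm du}{2\pi i}\Big(\frac{m^2}{Q^2}\Big)^uh(u).$$

It exists for $-1<\mathrm{Re}\,u<0$, because $\Pi$ vanishes linearly at $Q^2=0$ and grows only logarithmically. The correction is finite, so we can set $\epsilon=0$ in it. The subtracted soft function is then given by (24) with $R$ replaced by

$$\begin{aligned}
\hat R&=-\Big(L+\frac12\Big)J_0-\frac{J_1}{2}+R_\Pi,\\
R_\Pi&=\int\frac{\mathrm du}{2\pi i}\,h(u)\,\frac{\Gamma(2-u)\Gamma(2u-1)}{\Gamma(1+u)}\,J(u)\Big(\frac{m}{2\omega}\Big)^{2u},
\end{aligned} \tag{27}$$

and $-\tfrac12<\mathrm{Re}\,u<0$. The exchange of integrations is allowed for $\omega>0$ and $c>-1$, where the rotated integrals converge absolutely. The other regions follow by analytic continuation. The corrections to this expression for $\hat S_i$ are of $\mathcal O(\alpha^4)$.

At two loops we need

$$\Pi=\frac{2\alpha}{\pi}\int_0^1\mathrm dy\,y(1-y)\ln\Big(1+y(1-y)\frac{Q^2}{m^2}\Big).$$

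The Mellin transform of $\ln(1+x)$ is $\pi/(u\sin\pi u)$, and therefore

$$h(u)=\frac{\alpha}{3\pi}\,\frac{\pi\,\mathcal B(u)}{u\sin\pi u}+\mathcal O(\alpha^2),\qquad \mathcal B(u)=\frac{6\,\Gamma(2-u)^2}{\Gamma(4-2u)}. \tag{28}$$

Equations (17), (24), (27), and (28) give the complete two-loop NLP limit for any value of $\omega/m$.

For $|\omega|\ll m$ we close the contour to the left. The pole at $u=-\tfrac12$ gives the two-loop term

$$R_\Pi=\frac{3\pi\alpha}{256}\,\frac{2+c}{(1+c)^2}\,\frac{\omega}{m}+\mathcal O\Big(\frac{\omega^2}{m^2}\Big). \tag{29}$$

The electron therefore decouples only linearly, and one-loop exactness is violated at relative order $\alpha\,\omega/m$.

For $|\omega|\gg m$ we close the contour to the right. With $\ell=\ln(2\omega/m)$, the integrand near $u=0$ is

$$-\frac{\alpha}{6\pi}\,\frac{J(u)}{u^3}\exp\Big[\Big(\frac83-2\ell\Big)u+\Big(\frac{29}{9}+2\zeta_2\Big)u^2+\mathcal O(u^3)\Big].$$

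Including also the pole at $u=\tfrac12$, we find

$$R_\Pi=\frac{\alpha}{3\pi}\Big[\Big(\ell-\frac43\Big)^2J_0-\Big(\ell-\frac43\Big)J_1+\Big(\frac{29}{18}+\zeta_2\Big)J_0+\frac{J_2}{4}\Big]-\frac{\pi\alpha}{8(1+c)}\frac{m}{\omega}+\mathcal O\Big(\frac{m^2}{\omega^2}\Big). \tag{30}$$

Above the electron mass the two-loop soft function is thus not power suppressed and grows like a double logarithm.

## 5 The soft function in QCD

We now consider heavy quarks together with $n_l$ massless flavours. The soft theory has no scale, so $\mathcal W=1$ and the $r$-loop force is proportional to $\tau^{-2+2r\epsilon}$. By (23), the bare $r$-loop soft function is $\omega_i^{-2r\epsilon}$ times a $k$-independent colour matrix. Hence $\hat S_i$ depends on the photon only through $L_i=\ln(\mu/2\omega_i)$.

### 5.1 Evolution equation

The factor $Z$ depends on the velocities and satisfies $\mathrm dZ/\mathrm d\ln\mu=-Z\boldsymbol\Gamma$ [18]. With $a_s=\alpha_s/4\pi$ and $c_{ij}=\cosh\varphi_{ij}$, the soft anomalous dimension is

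$$\boldsymbol\Gamma=a_s\boldsymbol\Gamma_0+a_s^2\boldsymbol\Gamma_1+\dots,\qquad \boldsymbol\Gamma_0=-4\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\,\varphi_{ij}\coth\varphi_{ij}-2nC_F. \tag{31}$$

The coefficient $\boldsymbol\Gamma_1$ is known for any $n$ [19], and the three-loop term for $n=2$ [20].

We first show that each $\hat S_i$ is finite. To do so we use the renormalisation properties of Wilson lines [21]. Consider smooth lines that meet at the origin with tangents $v'$ and approach straight lines with velocities $v$ at infinity. After coupling renormalisation, their ultraviolet poles depend only on $v'$ and their infrared poles only on $v$, and both factorise. Because $\mathcal W=1$ for straight lines, the finite combination is $Z^{-1}(v)\,\mathcal W\,Z(v')$.

Now set $\omega_i=-i\Omega$ with $\Omega>0$ and deform line $i$ by

$$\delta x^\mu(\tau)=-\xi^\mu\,\frac{1-e^{-\Omega\tau}}{\Omega},\qquad \xi\cdot v_i=0.$$

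This changes the tangent at the origin to $v_i+\xi$ and leaves the velocity at infinity unchanged. The term $i\omega_i\tau$ in (18) is scaleless here, so (8) gives $\delta\mathcal W=-m_i\,\xi\cdot S_i$. The finite combination becomes

$$Z^{-1}\big(1-m_i\,\xi\cdot S_i\big)\big(Z+m_i\,\xi\cdot\nabla_iZ\big)=1-m_i\,\xi\cdot\hat S_i+\mathcal O(\xi^2). \tag{32}$$

Thus $\hat S_i$ is finite for imaginary $\omega_i$. At each order its pole terms are polynomials in $L_i$, so they vanish for all $\omega_i$.

The bare function $S_i$ does not depend on $\mu$. Differentiating (20) therefore yields

$$\boxed{\;\frac{\mathrm d\hat S_i^\mu}{\mathrm d\ln\mu}=\big[\boldsymbol\Gamma,\hat S_i^\mu\big]+\nabla_i^\mu\boldsymbol\Gamma\;} \tag{33}$$

Since $\hat S_i$ is a function of $a_s(\mu)$ and $L_i$, this equation fixes its $k$-dependence recursively. Only one new $k$-independent constant enters at each loop order.

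Equation (33) states that $(\nabla_i-\hat S_i)\hat{\mathcal A}_n$ evolves in the same way as $\hat{\mathcal A}_n$. Let $U(\mu,\mu')$ be the corresponding evolution matrix. Then

$$\big(\nabla_i-\hat S_i(\mu)\big)\hat{\mathcal A}_n(\mu)=U(\mu,\mu_i)\big(\nabla_i-\hat S_i(\mu_i)\big)\hat{\mathcal A}_n(\mu_i),\qquad \mu_i=2|\omega_i|, \tag{34}$$

with $\mu_i$ held fixed under $\nabla_i$. At this scale $L_i=0$ for incoming and $L_i=i\pi$ for outgoing legs. All large logarithms are therefore resummed by applying the LBK derivative at twice the photon energy in the rest frame of the emitter. The known coefficients determine all terms $a_s^rL_i^r$ and $a_s^rL_i^{r-1}$ of $\hat S_i$.

For a colour-singlet pair, as in $\gamma^*\to t\bar t\gamma$, the matrix $\boldsymbol\Gamma$ reduces to the cusp anomalous dimension. Using $\nabla_1c_{12}=-v_{2\perp}/m_1$ we obtain

$$\hat S_1^\mu(\mu)=\hat S_1^\mu(\mu_1)-\frac{v_{2\perp}^\mu}{m_1}\int_{\mu_1}^\mu\frac{\mathrm d\mu'}{\mu'}\,\frac{\partial}{\partial c_{12}}\Gamma_{\rm cusp}\big(c_{12},\alpha_s(\mu')\big). \tag{35}$$

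Apart from running-coupling effects, the coefficient of the soft logarithm is thus the angular derivative of $\Gamma_{\rm cusp}$ to all orders. This extends the one-loop relation of [11].

### 5.2 The soft function at two loops

We expand $\hat S_i=a_s\hat S_i^{(1)}+a_s^2\hat S_i^{(2)}+\dots$ and use $\mathrm da_s/\mathrm d\ln\mu=-2\beta_0a_s^2+\dots$. Equation (33) gives

$$\begin{aligned}
\hat S_i^{(1)}&=s_i^{(1)}+L_i\nabla_i\boldsymbol\Gamma_0,\\
\hat S_i^{(2)}&=s_i^{(2)}+L_i\Big(\nabla_i\boldsymbol\Gamma_1+2\beta_0s_i^{(1)}+\big[\boldsymbol\Gamma_0,s_i^{(1)}\big]\Big)+L_i^2\Big(\beta_0\nabla_i\boldsymbol\Gamma_0+\tfrac12\big[\boldsymbol\Gamma_0,\nabla_i\boldsymbol\Gamma_0\big]\Big).
\end{aligned} \tag{36}$$

The one-loop term follows from (24) and (26) with $Q_iQ_j\to g_s^2\,\mathbf T_i\cdot\mathbf T_j$:

$$s_i^{(1)\mu}=4\sum_{j\ne i}\mathbf T_i\cdot\mathbf T_j\frac{v_{j\perp}^\mu}{m_i}(J_0+J_1),\qquad \nabla_i^\mu\boldsymbol\Gamma_0=8\sum_{j\ne i}\mathbf T_i\cdot\mathbf T_j\frac{v_{j\perp}^\mu}{m_i}J_0. \tag{37}$$

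The $n_l$-dependent part of $s_i^{(2)}$ comes from one massless bubble, which corresponds to $u=\epsilon$ and $m=\mu$ in (25). With $b=\tfrac43T_Fn_la_s$, the bubble and the coupling counterterm give at $L=0$

$$\begin{aligned}
R_{n_l}&=\frac b\epsilon\Big[R(0)-e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\,\mathcal B(\epsilon)\,R(\epsilon)\Big]\\
&=\frac{b}{\epsilon^2}\Big\{\frac14\Big[1+\frac{11}{3}\epsilon+\Big(\frac{130}{9}+9\zeta_2\Big)\epsilon^2\Big]J(2\epsilon)-\frac12\Big[1+\epsilon+\Big(2+\frac52\zeta_2\Big)\epsilon^2\Big]J(\epsilon)\Big\}+\mathcal O(\epsilon)\\
&=b\Big[-\frac{J_0}{4\epsilon^2}+\frac{5J_0}{12\epsilon}+\Big(\frac{47}{18}+\zeta_2\Big)J_0+\frac43J_1+\frac{J_2}{4}\Big]+\mathcal O(\epsilon).
\end{aligned} \tag{38}$$

Subtracting the poles leaves

$$s_i^{(2)\mu}\Big|_{n_l}=-\frac{32}{3}T_Fn_l\sum_{j\ne i}\mathbf T_i\cdot\mathbf T_j\frac{v_{j\perp}^\mu}{m_i}\Big[\Big(\frac{47}{18}+\zeta_2\Big)J_0+\frac43J_1+\frac{J_2}{4}\Big]. \tag{39}$$

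The remaining gluonic part of $s_i^{(2)}$ is defined by (18) and (20), but we have not evaluated it. For $n=2$ it is a single function of the cusp angle.

## 6 Validation

We perform three analytic checks, which test the one-loop function, the two-loop poles, and the two-loop constants.

**One loop.** In [3,4] the soft contribution to $\mathcal M_{n+1}$ is written in terms of

$$S(p_i,p_j,k)=\frac{m_i^2\,k\cdot p_j}{\big((p_i\cdot p_j)^2-m_i^2m_j^2\big)\,k\cdot p_i}\Big(p_i\cdot p_j\,I_1+m_j^2\,k\cdot p_i\,I_2\Big).$$

Comparison with (19) and (24) shows that this must equal $k\cdot p_j\,R(0)/(2\pi^2m_im_j)$. Writing the eikonal propagators as proper-time integrals, the two integrals of [3,4] become

$$I_1=-\frac{N_0}{m_i}\Gamma(2\epsilon-1)\,\omega^{1-2\epsilon},\qquad I_2=\frac{N_0}{m_im_j}\Gamma(2\epsilon)\,J(1+\epsilon)\,\omega^{-2\epsilon}.$$

It follows that

$$S(p_i,p_j,k)=\frac{k\cdot p_j}{m_im_j}\,N_0\,\Gamma(2\epsilon-1)\,\omega^{-2\epsilon}\,\frac{c+(2\epsilon-1)J(1+\epsilon)}{c^2-1}.$$

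By (44), the last fraction is $2(1-\epsilon)J(\epsilon)$. This reproduces (25) exactly in $\epsilon$.

**Two-loop poles.** The $n_l$-dependent part of $Z$ at two loops is contained in $a_s^2\big(-\beta_0\boldsymbol\Gamma_0/4\epsilon^2+\boldsymbol\Gamma_1/4\epsilon\big)$. The relevant terms are $-\tfrac43T_Fn_l$ in $\beta_0$ and $-\tfrac{20}{9}T_Fn_l\boldsymbol\Gamma_0$ in $\boldsymbol\Gamma_1$ [18]. In the normalisation (24), $a_s\nabla_i\boldsymbol\Gamma_0$ corresponds to $-J_0$. The gradient of $Z$ therefore gives $b\,(-J_0/4\epsilon^2+5J_0/12\epsilon)$. These are precisely the poles of (38), as required by (32).

**Two-loop constants.** For $|\omega|\gg m$, the modes at the electron mass are softer than the photon and only resolve the external velocities. Both $\mathcal A_n$ and $\mathcal A_{n+1}$ then equal their massless counterparts times $\mathcal W$. By (17), the massive and massless soft functions must differ by $\nabla_i\ln\mathcal W$.

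Let $\Gamma^{(1)}$ be the one-loop anomalous dimension, and set $b=\alpha/3\pi$ and $\mu=m$. With the $d$-dimensional on-shell vacuum polarisation we find

$$\begin{aligned}
\ln\mathcal W&=-\frac{\Gamma^{(1)}}{2}\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\int_0^\infty\frac{\mathrm dQ^2}{Q^2}\Big(\frac{\mu^2}{Q^2}\Big)^\epsilon\Pi=-\Gamma^{(1)}\frac{b}{4\epsilon^2}\,e^{2\epsilon\gamma_E}\Gamma(1+2\epsilon)\,\mathcal B(-\epsilon)\\
&=-\Gamma^{(1)}\,b\Big[\frac{1}{4\epsilon^2}-\frac{5}{12\epsilon}+\frac79+\frac{\zeta_2}{4}\Big]+\mathcal O(\epsilon).
\end{aligned} \tag{40}$$

The difference in $R$ must therefore be $bJ_0$ times the bracket in (40).

To compute this difference directly, we take the leading term of (30) at $\ell=0$ and subtract (38). The functions $J_1$ and $J_2$ cancel, the poles agree, and the rational term is $\tfrac{61}{18}-\tfrac{47}{18}=\tfrac79$. The conversion $\alpha=\alpha_{\overline{\rm MS}}(m)\,(1-b\zeta_2\epsilon/2)$ multiplies the pole in (26) and supplies the remaining $b\zeta_2J_0/4$. We thus find complete agreement.

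## 7 Muon-electron scattering

In $e(p_1)\mu(p_2)\to e(p_3)\mu(p_4)\gamma(k)$ the light fermion also appears as an external state. We consider the gauge-invariant subset where the photon is emitted by the muon, with $k$ and $m$ small compared to the muon mass $M$ and the hard invariants.

This case needs one additional input, which we take from the literature. At LP, soft photons couple to energetic electrons through Wilson lines and decouple from the collinear dynamics [22]. This is the factorisation that underlies massification [23].

Given this input, the derivation of Section 3 carries over. The term $T_1$ only uses that $w_i$ is an overall factor, so it holds whatever the rest of the diagram is. The terms $T_2$, $T_3$, and $T_4$ are power suppressed and need the electrons at LP only. The collinear factors depend neither on $a$ nor on the muon velocities. Equation (17) therefore remains valid, with $i$ running over the two muon legs and the electrons acting as additional sources in (22).

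For these sources $|c|\to\infty$ and $2c\,J(u)\to1/(1-u)$, so the force has a finite limit. Denoting the other muon leg by $i'$, we obtain

$$\hat S_i^\mu=-\frac{Q_i}{2\pi^2}\Big[Q_{i'}\frac{v_{i'\perp}^\mu}{M}\,\hat R(\omega_i,c_{24})-\sum_{j=1,3}Q_j\frac{p_{j\perp}^\mu}{2p_i\cdot p_j}\,\hat R_\infty(\omega_i)\Big]+\mathcal O(\alpha^4) \tag{41}$$

with

$$\hat R_\infty=-L-1+\int\frac{\mathrm du}{2\pi i}\,h(u)\,\frac{\Gamma(1-u)\Gamma(2u-1)}{\Gamma(1+u)}\Big(\frac{m}{2\omega}\Big)^{2u}. \tag{42}$$

For $|\omega|\gg m$ the two-loop integral tends to $\frac{\alpha}{3\pi}\big(\ell^2-\frac{11}{3}\ell+\frac{47}{9}+\zeta_2\big)$. This extends the two-loop NLP limit of muon-line radiation from photon energies below the electron mass to all energies that are small compared to the muon mass.

## 8 Outlook

When the soft fields interact, the one-loop exact soft function of [6] is replaced by a single universal object, the mean force on a Wilson line. The radiative amplitude is still determined by the non-radiative amplitude, its first derivatives, and the magnetic moments.

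Three pieces remain open. The gluonic part of $s_i^{(2)}$ requires a two-loop Wilson-line correlator with one field-strength insertion, and would complete the two-loop theorem in QCD. The three-loop singlet terms have not been evaluated here. Finally, emission from the electron line with $k\cdot p\gtrsim m^2$ involves collinear radiative functions and lies outside our derivation.

## Appendix A: Soft integrals

For $c=\cosh\varphi$, the substitution $t=\sinh(\varphi-\theta)/\sinh\theta$ in (23) gives

$$J(z)=\frac{1}{\sinh\varphi}\int_0^\varphi \mathrm d\theta\Big(\frac{\sinh\theta}{\sinh\varphi}\Big)^{2-2z},\qquad J_r=\int_0^\varphi \mathrm d\theta\,\frac{\sinh^2\theta}{\sinh^3\varphi}\Big(2\ln\frac{\sinh\varphi}{\sinh\theta}\Big)^r. \tag{43}$$

In particular,

$$J(\tfrac12)=\frac1{1+c},\qquad J(-\tfrac12)=\frac{2+c}{3(1+c)^2},\qquad J(1)=\frac{\varphi}{\sinh\varphi},\qquad J'(1)=\frac{\varphi^2+\mathrm{Li}_2(1-e^{-2\varphi})}{\sinh\varphi}.$$

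Integrating the $t$-derivative of $(t+c)(1+2ct+t^2)^{z-1}$ yields

$$2(1-z)(c^2-1)\,J(z)=c+(2z-1)\,J(1+z). \tag{44}$$

Expanding this around $z=0$, we find

$$J_0=\frac12\frac{\mathrm d}{\mathrm dc}\big(\varphi\coth\varphi\big),\qquad J_1=J_0+\frac{2\varphi-\varphi^2-\mathrm{Li}_2(1-e^{-2\varphi})}{2\sinh^3\varphi}. \tag{45}$$

If both legs are incoming or both are outgoing, then $c<-1$. Extending the $t$-integration to the whole real line gives the continuation

$$J(z;c)=-J(z;-c)+\sqrt\pi\,\frac{\Gamma(\frac32-z)}{\Gamma(2-z)}\,(1-c^2-i0)^{z-3/2}. \tag{46}$$

## References

[1] F. E. Low, Phys. Rev. 110 (1958) 974.

[2] T. H. Burnett and N. M. Kroll, Phys. Rev. Lett. 20 (1968) 86.

[3] T. Engel, A. Signer and Y. Ulrich, *Universal structure of radiative QED amplitudes at one loop*, JHEP 04 (2022) 097, arXiv:2112.07570.

[4] T. Engel, *Muon-Electron Scattering at NNLO*, PhD thesis, arXiv:2209.11110.

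[5] S. Kollatzsch and Y. Ulrich, *Lepton pair production at NNLO in QED with EW effects*, arXiv:2210.17172.

[6] T. Engel, *The LBK theorem to all orders*, JHEP 07 (2023) 177, arXiv:2304.11689.

[7] T. Engel, *Multiple soft-photon emission at next-to-leading power to all orders*, JHEP 03 (2024) 004, arXiv:2311.17612.

[8] Y. Ma, G. Sterman and A. Venkata, *Soft photon theorem in QCD with massless quarks*, arXiv:2311.06912.

[9] M. Czakon, K. E. Minguez and F. Eschment, *Subleading effects in soft-gluon emission at one-loop in massive QCD*, arXiv:2510.21655.

[10] J. Berean-Dutcher, M. Derda and R. A. Stewart, *Running soft theorems in effective field theory*, arXiv:2608.08792.

[11] B. Sahoo and A. Sen, JHEP 02 (2019) 086, arXiv:1808.03288.

[12] E. Laenen, G. Stavenga and C. D. White, JHEP 03 (2009) 054, arXiv:0811.2067; D. Bonocore, arXiv:2009.07863.

[13] M. Beneke, P. Hager and R. Szafron, JHEP 03 (2022) 199, arXiv:2110.02969; M. Beneke, M. Santana and M. Stillger, arXiv:2609.10069.

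[14] D. Correa, J. Henn, J. Maldacena and A. Sever, JHEP 06 (2012) 048, arXiv:1202.4455.

[15] M. Beneke and V. A. Smirnov, Nucl. Phys. B 522 (1998) 321.

[16] M. Neubert, Phys. Rept. 245 (1994) 259; M. Luke and A. V. Manohar, Phys. Lett. B 286 (1992) 348.

[17] D. R. Yennie, S. C. Frautschi and H. Suura, Annals Phys. 13 (1961) 379.

[18] T. Becher and M. Neubert, Phys. Rev. D 79 (2009) 125004, arXiv:0904.1021.

[19] A. Ferroglia, M. Neubert, B. D. Pecjak and L. L. Yang, Phys. Rev. Lett. 103 (2009) 201601, arXiv:0907.4791.

[20] A. Grozin, J. M. Henn, G. P. Korchemsky and P. Marquard, Phys. Rev. Lett. 114 (2015) 062006, arXiv:1409.0023.

[21] R. A. Brandt, F. Neri and M. Sato, Phys. Rev. D 24 (1981) 879; G. P. Korchemsky and A. V. Radyushkin, Phys. Lett. B 171 (1986) 459 and Nucl. Phys. B 283 (1987) 342.

[22] C. W. Bauer, D. Pirjol and I. W. Stewart, Phys. Rev. D 65 (2002) 054022.

[23] T. Becher and K. Melnikov, JHEP 06 (2007) 084; T. Engel, C. Gnendiger, A. Signer and Y. Ulrich, JHEP 02 (2019) 118.
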